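\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EXP}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title{Smoluchowski's Coagulation Equation and Associated Cascades:\\ The Threshold for Uniqueness, and Non-uniqueness after Gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
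We use cascade representations to determine when a growth bound on the kernel forces uniqueness for Smoluchowski's coagulation equation. Suppose $K(x,y)\le(1+x)^a(1+y)^b$ for $x\le y$, where $0\le a\le b\le1$. A majorizing principle shows that solutions with a finite moment of order $\max\{a+b,\frac32b\}$ are unique. An explosive cascade shows that no smaller order $\beta\ge1$ suffices. Consequently, finite mass guarantees uniqueness for all such kernels if and only if $a+b\le1$ and $b\le\frac23$. For kernels of linear growth, the classical second moment condition improves to the optimal order $\frac32$, and the discrete equation with $K(i,j)\le i+j$ can have a continuum of mass-conserving solutions with the same initial data. Finally, for every $\lambda>1$ we construct a kernel $K(i,j)\le\min\{i,j\}^\lambda$ for which the solution with monodisperse initial data has two different continuations beyond the gelation time.
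\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's coagulation equation describes the size distribution $\mu_t$ of particles that merge in pairs at a rate given by a symmetric kernel $K\ge0$:
\begin{equation}\label{SCE}\tag{SCE}
\la f,\mu_t\ra=\la f,\mu_0\ra+\frac12\int_0^t\!\iint \Delta f(x,y)K(x,y)\,\mu_s(dx)\mu_s(dy)\,ds .
\end{equation}
Here $\Delta f(x,y)=f(x+y)-f(x)-f(y)$, and $f$ is a test function on $(0,\infty)$. For $\mu_t=\sum_{i\in\N}c_i(t)\delta_i$ it becomes the discrete equation
\begin{equation}\label{discrete}
c_i'=\frac12\sum_{j<i}K(j,i-j)c_jc_{i-j}-c_i\sum_{j\ge1}K(i,j)c_j .
\end{equation}
If $K$ is homogeneous of degree $\lambda$, the equation is unchanged when sizes are multiplied by $L$ and concentrations by $L^{-\lambda}$. The moment of order $\lambda$ is invariant under this scaling. For $\lambda\le1$, its large-size part is controlled by the mass $\la x,\mu_t\ra$. For $\lambda>1$, mass can escape to infinite size in finite time, which is called \emph{gelation} \cite{EMP}. See \cite{aldous,BLL} for surveys.

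Much of the existence theory rests on growth bounds for $K$. For $0\le a\le b\le1$, we say that a measurable kernel is \emph{of type $(a,b)$} if
\begin{equation}\label{type}
K(x,y)\le(1+x)^a(1+y)^b\qquad\text{whenever }x\le y.
\end{equation}
A constant factor can be absorbed into time, so type $(0,1)$ covers all kernels $K\le C(1+x+y)$. For these, Ball and Carr \cite{BC} showed that \eqref{discrete} has a global mass-conserving solution for all initial data of finite mass. Uniqueness for all such data was obtained when $b\le\frac12$ \cite{BC,stewart}. More generally, Norris \cite{norris} proved uniqueness as long as the moment of order $2b$ stays finite. Fournier and Lauren\c{c}ot \cite{FL} reached the scale-invariant moment, under additional bounds on the derivatives of $K$. After gelation, uniqueness is known for special kernels, such as $K=xy$ \cite{NZ} and the diagonal kernels \cite{BP}. To our knowledge, two basic questions have remained open.

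(i) Is the solution unique when $K\le C(1+x+y)$ and the mass is finite? If not, which moment is needed?

(ii) Is the solution of \eqref{discrete} with monodisperse data $\mu_0=\delta_1$ unique after gelation, for every kernel $K\le ij$?

Norris \cite{norris} gave an example of non-uniqueness, but it answers neither question. Its initial data charge infinitely many rationally independent sizes. Its particles are removed by larger ones at unbounded rates, which cannot happen in the setting of (i).

Our approach is related to the work of Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} on the fractional Navier-Stokes and Montgomery-Smith equations, which builds on \cite{LJS}. They write a solution as the mean of a multiplicative \emph{solution process} on a binary cascade. Inequalities between solution processes on one cascade then become inequalities between solutions (a \emph{majorizing principle}). When the cascade \emph{explodes}, the value assigned on the explosion event is not determined by the initial data, and this gives non-uniqueness for the Montgomery-Smith equation. We use the second part of this idea, and our uniqueness argument resembles the first. The two meet at the exponent
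\begin{equation}\label{betastar}
\beta_*=\max\Big\{a+b,\ \frac{3b}{2}\Big\}.
\end{equation}

For uniqueness, we place two solutions on the same cascade and take the geometric mean of their solution processes. This is again a solution process, and its mean solves a closed equation. It follows that solutions with a finite moment of order $\beta_*$ are unique (Theorem~\ref{unique}), with no regularity assumed of $K$. Note that $\beta_*<2b$ whenever $a<b$.

For non-uniqueness, we construct kernels for which a perturbation is passed down from infinite size along an explosive cascade. For every $1\le\beta<\beta_*$ this gives a continuum of mass-conserving solutions with finite moments of order $\beta$ (Theorem~\ref{nonunique}). Thus the answer to (i) is negative, already for \eqref{discrete}, and the critical moment for \eqref{SCE} has order $\frac32$. Finite mass suffices exactly when $a+b\le1$ and $b\le\frac23$ (Corollary~\ref{diagram}). The answer to (ii) is also negative, for every growth exponent $\lambda>1$ (Theorem~\ref{gel}).

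The kernels in our examples are specially constructed and vanish on most pairs of sizes. Uniqueness after gelation for particular kernels such as $(xy)^{\lambda/2}$, $1<\lambda<2$, is not decided here.

Several ingredients have precedents. Trees recording the history of a coagulating particle are standard; see, e.g., \cite{jacquot}. The comparison of two product measures through their geometric mean goes back to Kakutani \cite{kakutani}. From Norris's example we take the use of the arithmetic of sizes to label particles, and the use of even and odd truncations to select two solutions. The gelling mechanism in Section~\ref{sec:gel} is a perturbation of a diagonal kernel. For recent non-uniqueness results on other equations, see the cascade construction for the Navier-Stokes equations in \cite{HQSZ}, and \cite{boltz} for the spatially inhomogeneous Boltzmann equation.

Section~\ref{sec:mean} sets up the cascade and the solution process. Section~\ref{sec:unique} proves the majorizing principle and uniqueness. Section~\ref{sec:expl} shows that $\beta_*$ is optimal. Section~\ref{sec:gel}, which can be read independently, treats monodisperse data.

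\section{The Coagulation Equation as a Mean Flow Equation}\label{sec:mean}

Throughout, $K$ is of type $(a,b)$, and $M_\beta(\mu)=\la(1+x)^\beta,\mu\ra$.

\begin{defin}
A \emph{solution} on $[0,T)$ is a measurable family $(\mu_t)$ of nonnegative measures on $(0,\infty)$ such that $M_1(\mu_t)$ is locally bounded in $t$ and \eqref{SCE} holds for every bounded measurable $f$. It is \emph{global} if $T=\infty$.
\end{defin}

Since $K\le(1+x)(1+y)$, the integrals in \eqref{SCE} converge absolutely. By dominated convergence, it suffices to check \eqref{SCE} for $f$ of bounded support. For measures on a fixed countable set, it suffices to check it atom by atom. The subadditive test functions $\min\{x,R\}$ show that the mass of a solution is nonincreasing.

An \emph{intensity} is a measurable function $\rho(t,x)\ge0$ that is bounded on $[0,t]\times(0,R]$ for all $t<T$ and $R<\infty$. The intensity of a solution $\mu$ is $r(t,x)=\int K(x,y)\mu_t(dy)$. Define the gain term $Q$ by
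\[
\la f,Q(\nu)\ra=\frac12\iint f(x+y)K(x,y)\,\nu(dx)\nu(dy),
\]
and consider, for a given intensity $\rho$, the equations
\begin{align}
\nu_t&=\mu_0+\int_0^t\big(Q(\nu_s)-\rho(s,\cdot)\nu_s\big)\,ds\qquad\text{on bounded sets},\label{strong}\\
\nu_t&=e^{-\int_0^t\rho(s',\cdot)ds'}\mu_0+\int_0^te^{-\int_s^t\rho(s',\cdot)ds'}Q(\nu_s)\,ds.\label{mild}
\end{align}
They are equivalent when $M_1(\nu_t)$ is locally bounded. Indeed, regard $Q(\nu_s)$ as a given source. By Fubini's theorem, the right side of \eqref{mild} solves the linear equation \eqref{strong}. That equation has only one locally bounded solution on $(0,R]$, because $\rho$ is bounded there. In particular, a solution $\mu$ satisfies \eqref{mild} with $\rho=r$.

Iterating \eqref{mild} produces the following structure.

\begin{defin}[Cascade and solution process]
A \emph{cascade} with horizon $t$ is a finite ordered binary tree $V$, with root $\emptyset$, leaves $\partial V$ and internal vertices $\mathring V$, together with sizes $x_v>0$ and birth times $s_v$. We write $\overleftarrow{v}$ for the parent of $v$ and set $s_{\overleftarrow{\emptyset}}=t$. We require $s_v=0$ for $v\in\partial V$, and
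\[
x_v=x_{v1}+x_{v2},\qquad 0<s_v<s_{\overleftarrow v}\qquad\text{for }v\in\mathring V.
\]
The set of cascades carries the $\sigma$-finite measure
\[
\Pi_t=\sum_V\ \prod_{v\in\partial V}\mu_0(dx_v)\prod_{v\in\mathring V}\tfrac12K(x_{v1},x_{v2})\,ds_v .
\]
The \emph{solution process} of an intensity $\rho$ and its \emph{mean flow} are
\[
\X^\rho=\prod_{v\in V}\exp\Big(-\int_{s_v}^{s_{\overleftarrow v}}\rho(s,x_v)\,ds\Big),\qquad
\la f,\nu^\rho_t\ra=\int f(x_\emptyset)\,\X^\rho\,d\Pi_t .
\]
\end{defin}

\begin{prop}\label{minimal}
The mean flow $\nu^\rho$ is the minimal nonnegative solution of \eqref{mild}, infinite values being allowed. In particular, $\nu^r_t\le\mu_t$ for every solution $\mu$ with intensity $r$.
\end{prop}

\begin{proof}
The tree with one vertex contributes the first term of \eqref{mild}. Any other cascade consists of a time $s=s_\emptyset$ and two cascades with horizon $s$, and
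\[
\X^\rho=e^{-\int_s^t\rho(s',x_1+x_2)ds'}\,\X^{\rho,(1)}\X^{\rho,(2)}.
\]
By Tonelli's theorem these cascades contribute the second term. The same decomposition shows that the trees of height less than $n$ contribute the $n$th Picard iterate of \eqref{mild}, started from zero. By induction, each iterate lies below any nonnegative solution. Now let $n\to\infty$.
\end{proof}

\begin{remark}
In \cite{DPTW} the cascade is fixed by the equation, and the solution process carries the initial data. Here $\Pi_t$ depends only on $K$ and $\mu_0$, and the solution process carries the unknown intensity. Two solutions with the same data therefore share one cascade. We will not need to normalize $\Pi_t$.
\end{remark}

\section{Majorizing Principle and Uniqueness}\label{sec:unique}

Let $\mu,\tilde\mu$ be solutions on $[0,T)$ with the same initial data and with intensities $r,\tilde r$. Put
\[
m=\frac{\mu+\tilde\mu}2,\qquad \xi=\frac{\mu-\tilde\mu}{2},\qquad g=\nu^{(r+\tilde r)/2},\qquad h=m-g .
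\]

\begin{prop}[Majorizing principle]\label{major}
For each $t$, write $\xi_t=\zeta\,m_t$ with $|\zeta|\le1$. Then $g_t\le\sqrt{1-\zeta^2}\,m_t$. Consequently $h_t\ge0$, and for positive measurable functions $w,\psi$ with $\la w,h_t\ra$ and $\la\psi^2/w,m_t\ra$ finite,
\begin{equation}\label{CS}
\la\psi,|\xi_t|\ra^2\le2\,\la w,h_t\ra\,\la\psi^2/w,m_t\ra .
\end{equation}
\end{prop}

\begin{proof}
On every cascade, and for every $q>0$,
\[
2\X^{(r+\tilde r)/2}=2\sqrt{\X^r\X^{\tilde r}}\le q\X^r+q^{-1}\X^{\tilde r}.
\]
By Proposition~\ref{minimal},
\[
2g_t\le q\mu_t+q^{-1}\tilde\mu_t=\big(q(1+\zeta)+q^{-1}(1-\zeta)\big)m_t .
\]
So $g_t$ has a density with respect to $m_t$, and minimizing over rational $q$ gives the first claim. Hence $h_t\ge\frac12\zeta^2m_t$, and \eqref{CS} follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{thm}\label{unique}
Let $K$ be of type $(a,b)$, and let $\beta_*$ be given by \eqref{betastar}. For given initial data, there is at most one solution on $[0,T)$ such that $\int_0^tM_{\beta_*}(\mu_s)\,ds<\infty$ for all $t<T$.
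\end{thm}

\begin{proof}
Let $\mu,\tilde\mu$ be two such solutions, and let $f\ge0$ be bounded and measurable. The average of $\mu\otimes\mu$ and $\tilde\mu\otimes\tilde\mu$ is $m\otimes m+\xi\otimes\xi$. Thus, for a.e.\ $t$,
\[
\frac{d}{dt}\la f,m\ra=\iint K\big(\tfrac12f(x+y)-f(x)\big)m(dx)m(dy)+\frac12\iint K\,\Delta f\ \xi(dx)\xi(dy).
\]
The measure $g\le m$ solves \eqref{mild}, hence \eqref{strong}, with $\rho(t,x)=\int K(x,y)m_t(dy)$. By dominated convergence,
\[
\frac{d}{dt}\la f,g\ra=\frac12\iint Kf(x+y)\,g(dx)g(dy)-\iint Kf(x)\,g(dx)m(dy).
\]
Subtract, and use $h_0=0$ and $m\otimes m-g\otimes g\le h\otimes m+m\otimes h$. This gives
\begin{equation}\label{hineq}
\begin{split}
\la f,h_t\ra\le{}&\int_0^t\!\iint K\big(f(x+y)-f(x)\big)h_s(dx)m_s(dy)\,ds\\
&+\frac12\int_0^t\!\iint K|\Delta f|\,|\xi_s|(dx)|\xi_s|(dy)\,ds .
\end{split}
\end{equation}

Let $\sigma=\max\{a,b/2\}\le1$, so that $\beta_*=b+\sigma$. Put
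\[
w(x)=(1+x)^\sigma,\qquad \psi(x)=(1+x)^{\sigma+b/2},\qquad f=\min\{w,R\}.
\]
Both $w$ and $f$ are nondecreasing, concave and subadditive, and $f(x+y)-f(x)\le w(x+y)-w(x)$. If $x\le y$, this difference is at most $w(y)$. Since $a\le\sigma$, we get
\begin{equation}\label{first}
K(x,y)\big(f(x+y)-f(x)\big)\le w(x)(1+y)^{\beta_*}.
\end{equation}
If $y<x$, the difference is at most $(1+x)^{\sigma-1}y$. Since $b\le1$, the left side of \eqref{first} is then at most
\[
w(x)(1+x)^{b-1}(1+y)^{a+1}\le w(x)(1+y)^{a+b}.
\]
So \eqref{first} holds for all $x,y$. Next, for $x\le y$ we have $|\Delta f|\le f(x)\le w(x)$. Since $\sigma\ge a$ and $\sigma\ge b/2$,
\begin{equation}\label{second}
K|\Delta f|\le(1+x)^{2\sigma}(1+y)^b\le\psi(x)\psi(y).
\end{equation}

Observe that $\psi^2/w=(1+x)^{\beta_*}$. Insert \eqref{first}, \eqref{second} and \eqref{CS} into \eqref{hineq}, and let $R\to\infty$:
\[
\la w,h_t\ra\le2\int_0^tM_{\beta_*}(m_s)\,\la w,h_s\ra\,ds .
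\]
The function $\la w,h_t\ra\le M_1(m_t)$ is locally bounded. By Gronwall's lemma $h=0$, and then $\xi=0$ by Proposition~\ref{major}.
\end{proof}

When $a+b\le1$, the moment condition is needed only at time zero.

\begin{cor}\label{data}
If $a+b\le1$ and $M_{\beta_*}(\mu_0)<\infty$, there is at most one solution with initial data $\mu_0$. In particular, this holds if $K\le C(1+x+y)$ and $M_{3/2}(\mu_0)<\infty$.
\end{cor}

\begin{proof}
We show that every solution has a locally bounded moment of order $\beta=\beta_*$. We may assume $1<\beta\le\frac32$. Let $\phi(x)=\int_0^x\beta\min\{z,R\}^{\beta-1}dz$. The function $\phi(x)-\beta R^{\beta-1}x$ is bounded and the mass is nonincreasing. Hence \eqref{SCE} holds for $f=\phi$ with ``$\le$'' in place of ``$=$''.

Since $\phi'$ is subadditive, $\Delta\phi(x,y)\le x\phi'(y)$. Also $y\phi'(y)\le\beta\phi(y)$ for all $y$, and $\phi'\le\beta$ on $(0,1]$. For $x\le y$ we have $K\le1+y$, and therefore $K\Delta\phi\le2\beta x(1+\phi(y))$. Gronwall's lemma bounds $\la\phi,\mu_t\ra$ locally in $t$, uniformly in $R$. Let $R\to\infty$ and apply Theorem~\ref{unique}.
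\end{proof}

\begin{remark}
The exponent $3b/2$ has a statistical interpretation. A particle of size $y$ absorbs up to $y^b$ small particles per unit time. Such a sample can detect a relative change of order $y^{-b/2}$ in their concentrations. The large particle acts back on the small ones at rate $y^b$, so the total sensitivity is $y^{3b/2}$. The next section constructs a kernel that attains it.
\end{remark}

\section{An Explosive Cascade and Non-uniqueness below $\beta_*$}\label{sec:expl}

\begin{thm}\label{nonunique}
Let $1\le\beta<\beta_*$. There are a smooth kernel of type $(a,b)$ and initial data $\mu_0$ for which \eqref{SCE} has a continuum of global solutions. Each of them conserves mass and has $M_\beta(\mu_t)$ locally bounded. If $\beta<a+b$, or if $\beta=1$ and $a+4b>3$, the solutions can be taken to be supported on $\N$, so that they solve \eqref{discrete}.
\end{thm}

The construction has infinitely many levels. Level $n$ contains two small sizes $p_n^\pm$ and a family $F_n$ of large particles, which we call \emph{counters}. The size of a counter records how many more particles $p_n^+$ than $p_n^-$ it has absorbed. This record modulates the rate at which it absorbs $p_{n-1}^+$. An imbalance at level $n$ therefore creates an imbalance at level $n-1$.

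\subsection{Choice of the sizes and the kernel}

\begin{lem}\label{exponents}
Let $1\le\beta<\beta_*$. There are positive numbers $s,k,u,v,f$ such that
\begin{equation}\label{exps}
\begin{gathered}
s<1,\qquad u+2f<k<as+b,\qquad 2f<v-u<3f,\\
u>\beta s,\qquad v>\beta,\qquad s+\min\{k,v\}-u<1 .
\end{gathered}
\end{equation}
If $\beta<a+b$, or if $\beta=1$ and $a+4b>3$, one can also have $f<s$.
\end{lem}

\begin{proof}
Suppose $\beta<3b/2$. Choose $k\in(2\beta/3,b)$. Then choose $v>\beta$ close to $\beta$ and $s$ small, with $u=2\beta s$, so that $u<v$ and $u+2v<3k$. Take $f$ slightly larger than $(v-u)/3$.

Suppose $\beta<a+b$. Choose $s\in(0,1)$ and $k$ with $\beta<k<as+b$. Take $u=\beta$, $v=\beta+\eta$ and $f=2\eta/5$, with $\eta>0$ small.

Suppose $\beta=1$, $a+b\le1$ and $a+4b>3$. Choose $k\in(\frac34,\frac a4+b)$. Take $f=\frac14$, $s=\frac14+\eta$, $u=\frac14+2\eta$ and $v=1+\eta$, with $\eta>0$ small.
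\end{proof}

Let $L_n=2^{n^2}$. We write $z_n\approx L_n^c$ if $\log z_n/\log L_n\to c$. Thus $L_{n\pm1}\approx L_n$ and $2^n\approx L_n^0$. For all large $n$, fix odd integers $\mathsf M_n$ with
\[
L_n^f\le \mathsf M_n\le2L_n^f,\qquad \mathsf M_{n+1}\equiv1\pmod{\mathsf M_n}.
\]
This is possible by induction, because $L_{n+1}/L_n\to\infty$. Set $\varphi_n=2\pi/\mathsf M_n$. From now on $n\ge n_0$, where $n_0$ is large in terms of the exponents. Expressions involving $p_{n-1}^+$ are omitted when $n=n_0$.

\begin{lem}\label{sizes}
There are distinct sizes $p_n^\pm\approx L_n^s$ and sizes $X_n\approx L_n$ with the following properties.
\begin{enumerate}[(a)]
\item The sets $F_n=X_n+\N_0p_n^++\N_0p_n^-+\N_0p_{n-1}^+$ are pairwise disjoint and contain none of the points $p_l^\pm$.
\item There is a function $\chi_n$ from $F_n$ to the unit circle with $\chi_n(X_n)=1$ and
\[
\chi_n(x+p_n^\pm)=e^{\pm i\varphi_n}\chi_n(x),\qquad\chi_n(x+p_{n-1}^+)=\chi_n(x).
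\]
\end{enumerate}
If $f<s$, all these sizes can be taken to be integers.
\end{lem}

\begin{proof}
In general, take all the numbers $p_n^\pm,X_n$ linearly independent over $\mathbb Q$. Then (a) holds, and the relations in (b) define $\chi_n$ without ambiguity.

If $f<s$, let $e_n=\lceil(s-f)n^2\rceil$. For $n\ge n_0$ this sequence is strictly increasing and $e_n\ge n+2$. Put
\[
p_n^+=2^{e_n}\mathsf M_{n+1},\qquad p_n^-=2^{e_n}(\mathsf M_{n+1}-2),\qquad X_n=2^n(L_n+1).
\]
Every element of $F_n$ is $2^n$ times an odd number, so the sets $F_n$ are disjoint. The point $p_n^\pm$ could only lie in $F_{e_n}$, but $p_n^\pm<X_n<X_{e_n}$. This proves (a). For (b), choose an integer $d_n$ with $d_n2^{e_n}\equiv1\pmod{\mathsf M_n}$, and let $\chi_n(x)=\exp(i\varphi_nd_n(x-X_n))$.
\end{proof}

Define
\begin{gather*}
\kappa_n=L_n^k,\qquad m_n=L_n^{-v},\qquad N_n=L_n^{k-u},\qquad\gamma_n=\kappa_nm_n,\\
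r_n=2N_n(1-\cos\varphi_n),\qquad\omega_n=N_n\sin\varphi_n,\qquad\vartheta_n=\frac{2r_n^2}{\omega_{n-1}\gamma_{n-1}} .
\end{gather*}
With $\asymp$ denoting equality up to constant factors,
\begin{equation}\label{rates}
r_n\asymp L_n^{k-u-2f},\qquad r_n/\gamma_n\asymp L_n^{v-u-2f},\qquad\omega_n\asymp L_n^{k-u-f},\qquad\vartheta_n\approx L_n^{v-u-3f}.
\end{equation}
By \eqref{exps}, the first three exponents are positive and the last is negative. So we may assume $\omega_n\ge1$ and $\vartheta_n\le1$. For $x\in F_n$ let
\begin{equation}\label{kernel}
K(x,p_n^+)=\kappa_n,\qquad K(x,p_n^-)=2\kappa_n,\qquad K(x,p_{n-1}^+)=\frac{\gamma_{n-1}}{m_n}\big(1-\vartheta_n\Im\chi_n(x)\big).
\end{equation}
Let $S$ be the union of all the sets $F_n$ and $\{p_n^\pm\}$. Extend $K$ symmetrically, and by zero to the remaining pairs in $S\times S$.

The values in \eqref{kernel} are bounded by a sequence $\approx L_n^k$, and $k<as+b$. Hence $K(x,y)\le x^ay^b$ for $x\le y$ in $S$. The set $S$ has finitely many points in each bounded interval. Using bump functions with small disjoint supports around these points, we extend $K$ to a smooth kernel of type $(a,b)$. The initial data are
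\[
\mu_0=\sum_{n\ge n_0}\Big(m_n\delta_{X_n}+L_n^{-u}\delta_{p_n^+}+\tfrac12L_n^{-u}\delta_{p_n^-}\Big).
\]

\subsection{Reduction to a recursion}

For a continuous real function $\psi_n$ on $[0,\infty)$, let
\begin{equation}\label{zn}
z_n(t)=\exp\int_0^tN_ne^{-2\gamma_nt'}\Big(e^{\psi_n(t')}(e^{i\varphi_n}-1)+e^{-i\varphi_n}-1\Big)dt' .
\end{equation}
Note that $|z_n|\le1$. Consider the recursion
\begin{equation}\label{rec}
\psi_{n-1}(t)=\gamma_{n-1}\vartheta_n\int_0^t\Im z_n(t')\,dt',\qquad n>n_0 .
\end{equation}
It has the solution $\psi_n\equiv0$.

\begin{prop}\label{reduction}
Every solution $(\psi_n)_{n\ge n_0}$ of \eqref{rec} gives a global mass-conserving solution of \eqref{SCE} on $S$, with initial data $\mu_0$ and $M_\beta(\mu_t)$ locally bounded, such that
\begin{equation}\label{bath}
\mu_t\{p_n^+\}=L_n^{-u}e^{-2\gamma_nt+\psi_n(t)},\qquad\mu_t\{p_n^-\}=\tfrac12L_n^{-u}e^{-2\gamma_nt}.
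\end{equation}
\end{prop}

\begin{proof}
Define $\mu_t$ at the points $p_n^\pm$ by \eqref{bath}. Let $x_n(t)$ be the Markov process on $F_n$ that starts at $X_n$ and jumps from $x$ to $x+p$ at rate $K(x,p)\mu_t\{p\}$, for $p\in\{p_n^+,p_n^-,p_{n-1}^+\}$. On $F_n$, let $\mu_t$ be $m_n$ times the law of $x_n(t)$. The jump rates are bounded, and the forward equation of this process is \eqref{SCE} at the points of $F_n$.

The jumps by $p_n^+$ and $p_n^-$ have rates $N_ne^{-2\gamma_nt+\psi_n}$ and $N_ne^{-2\gamma_nt}$, which do not depend on $x$. The third jump does not change $\chi_n$. Hence $\EXP\chi_n(x_n(t))=z_n(t)$. By \eqref{kernel} and \eqref{rec}, the intensity of $\mu$ equals $2\gamma_n$ at $p_n^-$, and at $p_n^+$ it equals
\[
\gamma_n+\gamma_n(1-\vartheta_{n+1}\Im z_{n+1})=2\gamma_n-\psi_n' .
\]
No merger produces $p_n^\pm$, so \eqref{SCE} holds at these points too.

By \eqref{rec}, $|\psi_n(t)|\le\gamma_nt$. The total jump rate of $x_n$ is therefore at most
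\[
2N_ne^{-\gamma_nt}+2(m_{n-1}/m_n)N_{n-1}e^{-\gamma_{n-1}t}.
\]
The number of jumps up to a fixed time is thus dominated by a Poisson variable with mean $\approx L_n^{\min\{k,v\}-u}$, and each jump has size $\approx L_n^s$. The last inequality in \eqref{exps} gives $\EXP\, x_n(t)^\beta\le C_tX_n^\beta$, with $C_t$ locally bounded and independent of $n$. Since $v>\beta$ and $u>\beta s$, the moment $M_\beta(\mu_t)$ is locally bounded.

Finally, each of the three reactions in \eqref{kernel} adds to $F_n$ exactly the mass it removes from the corresponding point $p$. Summing these nonnegative transfers over $n$ shows that mass is conserved.
\end{proof}

\subsection{Explosion of the cascade}

Let $T_n,T_n'$, $n>n_0$, be independent exponential variables with intensities $R_n=r_n+2\gamma_n$. We trace an imbalance backward in time. From level $n-1$ at time $t$, the cascade moves to level $n$ at time $T_n$ if $T_n+T_n'\le t$, and it stops otherwise. Starting from level $n_0$ at time $1$, we say that it \emph{explodes} if it passes through every level. This is the event
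\[
\mathcal E=\big[\,T_{n_0+1}+T'_{n_0+1}\le1,\ \text{ and }\ T_{n+1}+T_{n+1}'\le T_n\text{ for all }n>n_0\,\big].
\]

\begin{lem}\label{explodes}
If $n_0$ is large, then $\P(\mathcal E)\ge\frac12$.
\end{lem}

\begin{proof}
Let $t_n=(R_nR_{n+1})^{-1/2}$. We may assume $t_{n_0}\le1$. Then $\mathcal E$ occurs if $T_n\ge t_n$ and $T_n+T_n'\le t_{n-1}$ for all $n>n_0$. The $n$th condition fails with probability at most
\[
R_nt_n+\frac2{R_nt_{n-1}}=\Big(\frac{R_n}{R_{n+1}}\Big)^{1/2}+2\Big(\frac{R_{n-1}}{R_n}\Big)^{1/2}.
\]
This is summable by \eqref{rates}.
\end{proof}

The next proposition compares the nonlinear recursion with the mean flow of this cascade. Put $y_n=2^n\omega_n\psi_n$. By the choice of $\vartheta_n$, \eqref{rec} becomes
\begin{equation}\label{recy}
y_{n-1}(t)=2^nr_n^2\int_0^t\Im z_n(t')\,dt' .
\end{equation}

\begin{prop}\label{compare}
There is a constant $C$, depending only on the exponents, such that the following holds for large $n$. If $0\le y_n\le2$ on $[0,1]$ and $y_{n-1}$ is given by \eqref{recy}, then for $t\in[0,1]$,
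\[
(1-C2^{-n})\,\EXP\big[y_n(T_n)\mathbf 1_{[T_n+T_n'\le t]}\big]\le y_{n-1}(t)\le(1+C2^{-n})\sup_{[0,1]}y_n .
\]
\end{prop}

\begin{proof}
Let
\[
\tau(t)=\int_0^te^{-2\gamma_nt'}dt',\qquad\Theta(t)=\omega_n\int_0^te^{-2\gamma_nt'}\big(e^{\psi_n(t')}-1\big)dt'.
\]
From \eqref{zn},
\[
\Im z_n=e^{-r_n\tau}\,e^{-\Theta\tan(\varphi_n/2)}\sin\Theta .
\]
On $[0,1]$ we have $0\le\psi_n\le2^{1-n}$ and $0\le\Theta\le2^{2-n}$. Therefore
\begin{equation}\label{linear}
y_{n-1}(t)=\big(1+O(2^{-n})\big)\int_0^tr_n^2e^{-r_n\tau(t')}\int_0^{t'}e^{-2\gamma_nt''}y_n(t'')\,dt''dt' .
\end{equation}
Since $\tau(t')\le t'$ and $t''\le t'$, the double integral is at least
\[
\int_0^tr_n^2e^{-R_nt'}\int_0^{t'}y_n(t'')\,dt''dt'=\frac{r_n^2}{R_n^2}\,\EXP\big[y_n(T_n)\mathbf 1_{[T_n+T_n'\le t]}\big].
\]
By \eqref{rates}, $\gamma_n/r_n=O(2^{-n})$. This proves the lower bound.

For the upper bound it suffices to show that $\int_0^1r_n^2\tau e^{-r_n\tau}dt\le1+O(2^{-n})$. We have $\tau'=1-2\gamma_n\tau$. Where $\gamma_n\tau\le\frac14$, this gives $dt\le(1+4\gamma_n\tau)d\tau$, so that region contributes at most $1+8\gamma_n/r_n$. Elsewhere the integrand is at most $r_ne^{-r_n\tau/2}\le r_ne^{-r_n/(8\gamma_n)}$, which is $O(2^{-n})$ by \eqref{rates}.
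\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
Take $n_0$ so large that $\prod_{n>n_0}(1+C2^{-n})\le2$ and $\prod_{n>n_0}(1-C2^{-n})\ge\frac12$. For $l>n_0$ and $\epsilon\in[0,1]$, set $y_l\equiv\epsilon$, and define $y_{l-1},\dots,y_{n_0}$ on $[0,\infty)$ by \eqref{recy}. By Proposition~\ref{compare} and downward induction, $0\le y_n\le2\epsilon$ on $[0,1]$ for $n_0\le n\le l$. Iterating the lower bound and using Lemma~\ref{explodes}, we get
\[
y_{n_0}(1)\ge\frac\epsilon2\,\P(\mathcal E)\ge\frac\epsilon4 .
\]
The number $y_{n_0}(1)$ depends continuously on $\epsilon$ and vanishes at $\epsilon=0$. So, given $\zeta\in[0,\frac14]$, we can choose $\epsilon=\epsilon_l$ with $y_{n_0}(1)=\zeta$.

For fixed $n$ and all $l>n$, we have $y_n(0)=0$ and $|y_n'|\le2^{n+1}r_{n+1}^2$. By the Arzel\`a-Ascoli theorem and a diagonal argument, every $y_n$ converges locally uniformly along one subsequence $l\to\infty$. The limit solves \eqref{recy} for all $n>n_0$, and it has $y_{n_0}(1)=\zeta$. Proposition~\ref{reduction} turns it into a solution of \eqref{SCE}. By \eqref{bath}, different values of $\zeta$ give different solutions. The statement about integer sizes follows from Lemmas~\ref{exponents} and~\ref{sizes}.
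\end{proof}

\begin{cor}\label{diagram}
Let $0\le a\le b\le1$.
\begin{enumerate}[(a)]
\item Uniqueness holds for \eqref{SCE}, for every kernel of type $(a,b)$ and all data with $M_1(\mu_0)<\infty$, if and only if $a+b\le1$ and $b\le\frac23$.
\item For every $b>\frac34$ there is a kernel $K(i,j)\le\max\{i,j\}^b$ for which \eqref{discrete} has a continuum of global mass-conserving solutions with the same initial data.
\end{enumerate}
\end{cor}

\begin{proof}
The condition in (a) says that $\beta_*\le1$. Apply Theorem~\ref{unique} if it holds, and Theorem~\ref{nonunique} with $\beta=1$ if it fails. For (b), take $a=0$ and $\beta=1$, and restrict the kernel to $S\times S$.
\end{proof}

\begin{remark}
If only integer sizes are allowed, these results decide uniqueness at finite mass except in the triangle $a\ge0$, $b>\frac23$, $a+4b\le3$. We do not know the answer there. The obstruction is the condition $f<s$: our integer counters need large steps in order to store a large count.
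\end{remark}

\section{Monodisperse Data: Continuing Solutions Beyond Gelation}\label{sec:gel}

In Section~\ref{sec:expl}, all levels were present in the initial data. When $a+b>1$, the equation can fill them by itself at the gelation time.

\begin{thm}\label{gel}
For every $\lambda\in(1,2]$ there is a kernel $0\le K(i,j)\le\min\{i,j\}^\lambda$ for which \eqref{discrete} has two different global solutions with initial data $\mu_0=\delta_1$. They have the same mass at all times. Their gelation time $t_g=\sup\{t:\la x,\mu_t\ra=1\}$ is positive and finite, and they coincide on $[0,t_g]$.
\end{thm}

Such a kernel is of type $(a,b)$ whenever $a+b\ge\lambda$. The value $\lambda=1$ is impossible, since $\min\{i,j\}\le\sqrt{ij}$.

\subsection{The gelling ladder}

Let $\theta=2^{\lambda-1}$ and $\ell_j=j^4$, and let $j_0$ be large. Put $\epsilon_{\ell_j-1}=\epsilon_{\ell_j}=2^{-j}$ for $j\ge j_0-1$, and $\epsilon_n=0$ for all other $n$. We may assume $\sum\epsilon_n\le\frac19$. Set
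\begin{equation}\label{ladderK}
K(2^n,2^n)=2^{\lambda n},\qquad K(2^n,2^{n+1})=\epsilon_n2^{\lambda n},\qquad n\ge0.
\end{equation}
Powers of $2$ will take part in no other reaction. The masses $q_n=2^nc_{2^n}$ then satisfy
\begin{equation}\label{ladder}
q_n'=\theta^{n-1}q_{n-1}^2-\theta^nq_n^2-\tfrac12\epsilon_n\theta^nq_nq_{n+1}-\epsilon_{n-1}\theta^{n-1}q_{n-1}q_n ,
\end{equation}
with $q_{-1}=0$, $q_0(0)=1$, and $q_n(0)=0$ for $n\ge1$. Whenever $\epsilon_n=0$, the equations for $q_0,\dots,q_n$ form a closed system. So \eqref{ladder} has a unique global solution, which is nonnegative and has $\sum q_n\le1$. Define $J_{-1}=1$ and
\[
J_n(t)=\int_0^t\theta^nq_n^2,\qquad\sigma_n(t)=\int_0^t\theta^nq_nq_{n+1},\qquad D_n=\sum_{i>n}q_i .
\]

\begin{lem}\label{flux}
The functions $J_n$ decrease in $n$ to a limit $J$. With constants $C,T$ depending only on $\lambda$, one has:
\begin{enumerate}[(a)]
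\item $\frac16J_{n+1}\le\sigma_n\le3J_n$ for $n\ge0$;
\item $J_n\le2J+2D_n$ and $\int_0^tD_n\le C\sqrt t\,\theta^{-n/2}$ for $n\ge-1$;
\item $J(t)=0$ for $t<1/\theta$, and $J(t)\ge\frac13$ for $t\ge T/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating \eqref{ladder} gives
\begin{equation}\label{balance}
J_{n-1}-J_n=q_n+\tfrac12\epsilon_n\sigma_n+\epsilon_{n-1}\sigma_{n-1}\ge0 .
\end{equation}

(a) Since $q_{n-1}(q_{n-1}-\epsilon_{n-1}q_n)\ge-\frac14q_n^2$, equation \eqref{ladder} gives
\[
(q_{n+1}-3q_n)'\le\theta^n\big(\tfrac{19}4q_n^2+\tfrac12q_nq_{n+1}-q_{n+1}^2\big).
\]
The right side is negative when $q_{n+1}>3q_n$. Hence $q_{n+1}\le3q_n$ at all times, and (a) follows because $\theta\le2$.

(b) Sum \eqref{balance} over the indices larger than $n$ and use (a). This gives $J_n-J\le D_n+\frac92(\sum\epsilon_i)J_n\le D_n+\frac12J_n$. Also $J_i\le1$, so $\int_0^tq_i\le\sqrt t\,\theta^{-i/2}$ by the Cauchy-Schwarz inequality.

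(c) Let $u_n=\theta^{n+1}t\sup_{[0,t]}q_n$. From $q_{n+1}'\le\theta^nq_n^2$ we get $u_{n+1}\le u_n^2$. If $u_0=\theta t<1$, then $J_n(t)\le u_n\to0$. For the second claim, integrate (b) with $n=-1$. Since $J$ is nondecreasing in time, $t\le2tJ(t)+C\sqrt t$.
\end{proof}

\subsection{Two continuations}

By time $t$, the second reaction in \eqref{ladderK} has produced the amount $\epsilon_n2^{-n-1}\sigma_n(t)$ of particles of size $3\cdot2^n$. Put
\[
P_j=3\cdot2^{\ell_j},\qquad W_j=\tfrac12P_{j-1},\qquad E_j=P_j+W_j+\N_0P_{j-1},\qquad\eta_j=2^{-j-\ell_j-1}.
\]
The amounts of $P_j$ and $W_j$ produced are $\eta_j\sigma_{\ell_j}$ and $2\eta_{j-1}\sigma_{\ell_{j-1}-1}$. Every element of $E_j$ is $W_j$ times an odd number larger than $1$. So the sets $E_j$ are disjoint, and they contain no number of the form $2^n$ or $3\cdot2^n$.

Let $A_j=B^{j^2}$, where $B\ge2$ will be chosen in terms of $\lambda$ only. For $j\ge j_0$ set
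\begin{equation}\label{sideK}
K(P_j,W_j)=\frac{A_j}{2\eta_{j-1}},\qquad K(P_j,y)=\frac{A_{j+1}}{\eta_{j+1}}\quad(y\in E_{j+1}).
\end{equation}
Extend $K$ symmetrically, and by zero to all other pairs. The rates in \eqref{sideK} are $2^{j^4(1+o(1))}$, and the sizes involved are at least $2^{j^4(1-o(1))}$. Hence $K(x,y)\le\min\{x,y\}^\lambda$ if $j_0$ is large in terms of $\lambda$ and $B$.

A particle $P_j$ either forms a new member of $E_j$ or is absorbed by a member of $E_{j+1}$. Write $c_{P_j}=\eta_jx_j$, $c_{W_j}=2\eta_{j-1}w_j$ and $\sum_{y\in E_j}c_y=\eta_je_j$. For $j\ge j_0$ the equations are
\begin{equation}\label{system}
\begin{gathered}
e_j(t)=A_j\int_0^tx_jw_j,\qquad f_j(t):=A_{j+1}\int_0^tx_je_{j+1},\\
x_j+e_j+f_j=\sigma_{\ell_j},\qquad w_j=\sigma_{\ell_{j-1}-1}-\frac{\eta_j}{2\eta_{j-1}}\,e_j .
\end{gathered}
\end{equation}
Given a continuous $e_{j+1}\ge0$, this is a system of ordinary differential equations for level $j$, with a unique global nonnegative solution. Write $I_j=J_{\ell_j}\le1$. By Lemma~\ref{flux}(a), and since $\eta_j/\eta_{j-1}$ is small,
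\begin{equation}\label{apriori}
x_j+e_j+f_j\le3I_j,\qquad\tfrac1{12}I_{j-1}\le w_j\le3J_{\ell_{j-1}-1}.
\end{equation}
Define
\[
h_j=\theta^{-\ell_{j-1}/2},\qquad\alpha_{j-1}=\sum_{i\ge j}h_i(A_jA_{j+1}\cdots A_i)^3 .
\]
The $i$th term is at most $\theta^{-(i-1)^4/2}B^{3i^3}$, so $\alpha_j\to0$. Moreover,
\begin{equation}\label{alpha}
\alpha_{j-1}=A_j^3(h_j+\alpha_j)\ge A_j^3(h_j+\alpha_{j+1}).
\end{equation}

\begin{prop}\label{alternate}
There are constants $C_1$ and $B$, depending only on $\lambda$, with the following property. Call level $j$ \emph{active} if
\[
f_j\le e_j+\alpha_j\quad\text{on }[0,T],
\]
and \emph{suppressed} if
\[
e_j\le C_1\Big(\frac{A_j}{A_{j+1}}I_j+A_j(h_j+\alpha_{j+1})\Big)\quad\text{on }[0,T].
\]
Suppose that \eqref{system} holds at two consecutive levels. If the upper one is active, the lower one is suppressed. If the upper one is suppressed, the lower one is active.
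\end{prop}

\begin{proof}
Let level $j+1$ be active. By Lemma~\ref{flux}(a),
\[
J\le6\sigma_{\ell_{j+1}}\le6(x_{j+1}+2e_{j+1}+\alpha_{j+1}).
\]
By \eqref{apriori} and Lemma~\ref{flux}(b), $w_j\le6J+6D_{\ell_{j-1}-1}$. Also $x_j\le3$ and $x_j\le36w_{j+1}$ by \eqref{apriori}. So, with constants depending only on $\lambda$,
\begin{align*}
e_j(t)&\le CA_j\int_0^t\big(w_{j+1}x_{j+1}+x_je_{j+1}+\alpha_{j+1}+D_{\ell_{j-1}-1}\big)\\
&\le C\frac{A_j}{A_{j+1}}\big(e_{j+1}(t)+f_j(t)\big)+CA_j(\alpha_{j+1}+h_j).
\end{align*}
Since $e_{j+1}+f_j\le6I_j$, level $j$ is suppressed for a suitable $C_1$, which does not depend on $B$.

Now let level $j$ be suppressed. We have $I_j\le12w_{j-1}$ and $x_{j-1}\le3$. Hence
\[
f_{j-1}=A_j\int_0^tx_{j-1}e_j\le12C_1\frac{A_j^2}{A_{j+1}A_{j-1}}\,e_{j-1}+3TC_1A_j^2(h_j+\alpha_{j+1}).
\]
Here $A_j^2/(A_{j+1}A_{j-1})=B^{-2}$. Choose $B\ge\max\{2,12C_1,3TC_1\}$. Then level $j-1$ is active by \eqref{alpha}.
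\end{proof}

\begin{proof}[Proof of Theorem~\ref{gel}]
For $l>j_0$, set $e_{l+1}\equiv0$ and solve \eqref{system} for $j=l,l-1,\dots,j_0$. Level $l$ is active, because $f_l=0$. By Proposition~\ref{alternate}, the levels with the parity of $l$ are active and the others are suppressed. For fixed $j$, the functions $x_j,e_j$ are bounded and Lipschitz, uniformly in $l$. Passing to subsequences of even $l$ and of odd $l$, we obtain two global solutions of \eqref{system}. Every level is active in one of them and suppressed in the other.

These solutions are different. Otherwise every level of one solution would be both active and suppressed. Suppression and \eqref{alpha} give $e_j(T)\to0$. On $[T/2,T]$, activity and Lemma~\ref{flux} give $x_j\ge\frac1{18}-2e_j-\alpha_j$, while $w_j\ge\frac1{36}$ by \eqref{apriori}. Then $e_j(T)=A_j\int_0^Tx_jw_j\to\infty$, a contradiction.

Each solution of \eqref{system} determines a solution of \eqref{discrete}. The particles of size $P_{j_0-1}$ simply accumulate. Members of $E_j$ are created at size $P_j+W_j$ at rate $\eta_je_j'$. For $j>j_0$, they then jump by $P_{j-1}$ at the bounded rate $A_jc_{P_{j-1}}/\eta_j$, which does not depend on their size. This defines $c_y$ for $y\in E_j$, with sum $\eta_je_j$. All the equations \eqref{discrete} now hold by construction.

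The reactions \eqref{sideK} only transfer mass between multiples of $3$. The mass of these particles is therefore the mass $\frac32\sum\epsilon_n\sigma_n$ received from the ladder. Summing \eqref{balance}, we find that both solutions have total mass $1-J(t)$. By Lemma~\ref{flux}(c), $0<t_g<\infty$.

Finally, fix $t<t_g$. Since $J=0$ on $[0,t_g)$, Lemma~\ref{flux}(b) gives
\[
(t_g-t)J_n(t)\le2\int_0^{t_g}D_n\le C\theta^{-n/2}.
\]
Hence $\sup_jA_{j+1}I_{j-2}(t)<\infty$. By \eqref{apriori}, the functions $x_j,w_j,e_{j+1}$ are at most $3I_{j-2}$. Mark the second solution with a tilde, and let $\Lambda=\sup_j(|x_j-\tilde x_j|+|e_j-\tilde e_j|)$, which is bounded. Then \eqref{system} gives $\Lambda(t')\le C_t\int_0^{t'}\Lambda$ for $t'\le t$, so $\Lambda=0$ on $[0,t]$. By continuity, the two solutions coincide on $[0,t_g]$.
\end{proof}

\end{document}
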